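\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Self-similar cosmologies in five and more dimensions:\\ the eighteen similarity variables and the general solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Kaluza-Klein cosmology is self-similar when its metric depends on the time $t$ and the extra coordinate $\psi$ through a single function $\zeta$. For spatially flat anisotropic vacuum models in $5D$, Ponce de Leon concluded that $\zeta$ must be linear or equal to $t/\psi$, and that the scale factors must be powers of one function. We show that both conclusions are too restrictive, and we solve the local classification problem. We allow any dimension $D\geq4$, any cosmological constant, either signature of the extra dimension, and all off-diagonal components. We find that (I) up to affine changes of $(t,\psi)$ and reparametrization there are exactly eighteen similarity variables, of which thirteen already occur for diagonal Ricci-flat metrics in $5D$; (II) for each of them the field equations can be integrated completely, and the bulk is locally of Kasner type or a plane wave; (III) for block-diagonal metrics, neither spatial curvature nor ordinary scalar fields produce further variables; (IV) every smooth expanding Bianchi I universe is, globally, a slice of an explicit self-similar Ricci-flat space with one more dimension.
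\end{abstract}

\section{Introduction}

By the Campbell-Magaard theorem, an analytic spacetime can be locally embedded in a Ricci-flat space with one extra dimension \cite{CM}. The theorem does not give that space in closed form, so induced-matter and braneworld cosmology rely on exact solutions. These are scarce once spatial isotropy is given up \cite{branes}. A natural way of finding them is to assume self-similarity in the sense of Sedov, i.e., that all metric coefficients depend on one combination $\zeta(t,\psi)$ of the time and the extra coordinate. One must then determine which combinations are possible, and which solutions belong to each.

These questions were studied by Ponce de Leon for diagonal Ricci-flat metrics in $5D$, first with isotropy \cite{PdL0} and then without it \cite{PdL}. He obtained the variables $t/\psi$, $e^{q(t-\psi)}$ and $\omega_0t+k_0\psi$. The second is a function of a linear form, so there are two up to reparametrization. The linear case was integrated in \cite{PdL2}, where the resulting classification is presented as complete, and light-like coordinates were treated in \cite{PdL3}. In all these self-similar solutions the scale factors have the form $f^\alpha,f^\beta,f^\gamma$. Other work has integrated the field equations for metrics that depend on one coordinate, including non-diagonal metrics and a cosmological constant \cite{onevar}. There the variable is linear by assumption.

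In this paper we make no assumption on the form of $\zeta$. We consider the most general self-similar line element that is invariant under the spatial translations,\footnote{Conventions: $z^a=(t,\psi)$ and $i,j=1,\dots,n$, with $n\geq2$. Thus $D=n+2$, and $n=3$ gives $5D$. The matrix $h$ is positive definite, and $q$ has signature $(+,\epsilon)$, where $\epsilon=-1$ ($+1$) for a spacelike (timelike) extra dimension. All functions are smooth and $d\zeta\neq0$. We use $R_{AB}=\partial_C\Gamma^C_{AB}-\cdots$.}
\begin{equation}\label{metric}
dS^2=q_{ab}(\zeta)\,dz^adz^b-h_{ij}(\zeta)\left(dx^i+A^i_a(\zeta)dz^a\right)\left(dx^j+A^j_b(\zeta)dz^b\right),
\end{equation}
and solve $R_{AB}=\lambda g_{AB}$ for any constant $\lambda$. In $5D$ all fifteen components are present.

The form (\ref{metric}) is preserved by reparametrizations of $\zeta$ and by affine transformations of $(t,\psi)$. Variables related in this way will be called \emph{equivalent}. We call a solution \emph{non-trivial} if $h$ is not constant on any interval of $\zeta$; constant $h$ gives only flat space. The classification is local, in the sense that it holds near each point of an open dense set.

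We show that the field equations force a suitable function of $\zeta$ to have a coordinate Hessian proportional to $q_{ab}$. The main step is to prove that, when the level curves of $\zeta$ are not straight, a normalized $q_{ab}(\zeta)$ moves along a straight line in the space of symmetric matrices. The rest of the classification follows from the Jordan form of a $2\times2$ matrix.

Several ingredients are classical. We obtain an extra Killing vector by the mechanism behind Birkhoff's theorem \cite{Birkhoff}. The bulk geometries that result, Kasner-type metrics and plane waves, are known \cite{onevar,Exact}. For scalar equations on a fixed flat plane, the analogous problem is that of functional separation of variables \cite{separation}, and a division into real, complex and Jordan cases is familiar from separability in $1+1$ dimensions \cite{PR}. Our contribution is the complete list of variables, and of the line elements (\ref{metric}) that belong to them.

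Section 2 determines the variables, and Section 3 integrates the field equations. Section 4 compares the solutions with earlier ones and extends the list to curved spatial sections. Section 5 deals with the interpretation in $4D$, and Section 6 summarizes. The Appendix proves that the eighteen variables are inequivalent.

\section{Similarity variable}

Let
\[
W=\sqrt{\det h},\qquad k=\tfrac12h^{-1}h_\zeta,\qquad \theta=\tr k,\qquad dA^i=\phi^i\eta,\qquad \phi_i=h_{ij}\phi^j,
\]
where $\eta$ is the area form of $q$. Let $\nabla$ and $\mathcal K$ be the connection and the Gauss curvature of $q$. The standard Kaluza-Klein reduction \cite{KK} shows that $R_{AB}=\lambda g_{AB}$ is equivalent to
\begin{align}
\theta\,\nabla_a\nabla_b\zeta+(\theta_\zeta+\tr k^2)\,\zeta_a\zeta_b&=\left(\mathcal K+\tfrac{\epsilon}{2}\phi^i\phi_i-\lambda\right)q_{ab},\label{E1}\\
\partial_a(W\phi_i)&=0,\label{E2}\\
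W^{-1}\nabla^a\left(Wk^i{}_j\,\zeta_a\right)+\tfrac{\epsilon}{2}\phi^i\phi_j&=-\lambda\,\delta^i_j.\label{E3}
\end{align}
Subscripts $a,b,t,\psi$ on a scalar denote partial derivatives.

Suppose that $\theta=0$ on an interval. The left side of (\ref{E1}) then has rank at most one, so both sides vanish and $\tr k^2=0$. Since $k$ is self-adjoint with respect to $h$, we get $k=0$. The same rank argument in (\ref{E3}) gives $\lambda=0$ and $\phi^i=0$. Then $\mathcal K=0$, and the space is flat. For a non-trivial solution we may therefore assume $\theta\neq0$.

\subsection{The basic equation}

Define $U(\zeta)$ and $\sigma(\zeta)$, up to a nonzero constant factor and additive constants, by
\begin{equation}\label{U}
U_\zeta=\theta\,\exp\int\frac{\tr k^2}{\theta}\,d\zeta,\qquad \sigma_\zeta=\frac{U_\zeta}{\sqrt{|\det q|}}.
\end{equation}
The left side of (\ref{E1}) equals $(\theta/U_\zeta)\nabla_a\nabla_bU$. Hence
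\begin{equation}\label{conc}
\nabla_a\nabla_bU=\mu\,q_{ab}
\end{equation}
for some function $\mu$, and $\eta^{ab}\nabla_bU$ is a Killing vector of $q$. Up to sign, it is
\begin{equation}\label{Y}
Y=\sigma_\psi\,\partial_t-\sigma_t\,\partial_\psi=J\,\partial\sigma,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where $\partial\sigma$ is the column with entries $\sigma_t,\sigma_\psi$.

Let $H=(\sigma_{ab})$ be the matrix of second \emph{partial} derivatives. The components $q_{ab}$ are constant along $Y$, so $\mathcal L_Yq=qJH+(qJH)^T$. Thus $Y$ is Killing if and only if $qJH$ is a multiple of $J$. Every symmetric $2\times2$ matrix satisfies $qJq=(\det q)J$. Consequently, the Killing equation is equivalent to
\begin{equation}\label{basic}
\sigma_{ab}=f(t,\psi)\,q_{ab}(\sigma)
\end{equation}
for some function $f$. This equation contains neither $\lambda$ nor $n$.

If $f=0$ on an open set, then $\sigma$ is an affine function and the variable is equivalent to $t$. In the rest of this section we take $f\neq0$.

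\subsection{Null variable}

Suppose that $q(Y,Y)=0$ on an open set. We write $\partial_Y$ for the ordinary directional derivative of components along $Y$. The vector $\partial_YY=JHY=fJqY$ is $q$-orthogonal to the null vector $Y$, hence parallel to it. Therefore the level curves of $\sigma$ are straight lines. They are not parallel in any open set, because $H$ is non-degenerate.

After a linear change of coordinates we can write these lines as $t=p\psi+c(p)$, with $\sigma=S(p)$. Set $L=\psi+c'(p)$. Then $\sigma_t=S'/L$ and $\sigma_\psi=-p\sigma_t$, from which
\[
\frac{\sigma_{tt}}{\sigma_{t\psi}+p\,\sigma_{tt}}=-\frac{S''}{S'}+\frac{c''}{L}.
\]
By (\ref{basic}) the left side depends on $p$ only, whereas $L$ varies along each line. So $c''=0$, and the lines pass through one point. After a translation the variable is $t/\psi$.

\subsection{Non-null variables}

Suppose now that $\Omega\equiv q(Y,Y)\neq0$. Since $Y$ is Killing, $\Omega$ is a function of $\sigma$. We put $G=q/\Omega$ and $\Delta=\det G$, and absorb $\Omega$ into $f$, so that
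\begin{equation}\label{G}
H=fG(\sigma),\qquad G(Y,Y)=1.
\end{equation}
Let $X=-JGY$. From $GJG=\Delta J$ and $J^2=-1$ we get $GX=\Delta\,\partial\sigma$. Together with $G(Y,Y)=1$ this gives
\begin{equation}\label{frame}
\partial_X\sigma=1,\qquad G(X,Y)=0,\qquad G(X,X)=\Delta.
\end{equation}
The derivatives of $Y$ are
\begin{equation}\label{turn}
\partial_XY=JHX=f\Delta\,Y,\qquad \partial_YY=JHY=-fX.
\end{equation}
In particular, the direction of $Y$ turns as one moves along a level curve.

We claim that the matrix $\beta=G_\sigma/\Delta$ is \emph{constant}. Differentiating $G(Y,Y)=1$ along $X$ gives
\begin{equation}\label{b}
\beta(Y,Y)=-2f.
\end{equation}
Third derivatives of $\sigma$ commute, so $(\partial_XH)(Y,Y)=(\partial_YH)(X,Y)$. The right side is $(\partial_Yf)\,G(X,Y)=0$, and the left side is $\partial_Xf+f\Delta\,\beta(Y,Y)$. Hence $\partial_Xf=2f^2\Delta$. Differentiating (\ref{b}) along $X$ now yields
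\[
\beta_\sigma(Y,Y)-4f^2\Delta=-4f^2\Delta,
\]
that is, $\beta_\sigma(Y,Y)=0$. On a level curve the matrix $\beta_\sigma$ is fixed, while $Y$ takes infinitely many directions. Therefore $\beta_\sigma=0$, as claimed. We conclude that
\begin{equation}\label{pencil}
G=G_0+s(\sigma)\,\beta,\qquad s_\sigma=\Delta,
\end{equation}
where $G_0$ and $\beta$ are constant, $G_0$ is non-degenerate, and $\beta\neq0$.

It follows that any two components $P,Q$ of $G$, in any real or complex linear coordinates, satisfy
\begin{equation}\label{wr}
QP_\sigma-PQ_\sigma=\text{constant}\times\Delta.
\end{equation}
A linear change of coordinates multiplies $\Delta$ by a constant. Also, an affine change of $\sigma$ preserves both (\ref{wr}) and the relation $H\propto G$. We use these freedoms below. There are four cases, according to the Jordan form of the $G_0$-self-adjoint matrix $G_0^{-1}\beta$.

\subsubsection{Multiple of the identity}\label{ca}

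Here we can take $G\propto dt^2+\epsilon\,d\psi^2$. Then $\sigma_{t\psi}=0$ and $\sigma_{\psi\psi}=\epsilon\sigma_{tt}$, so $\sigma_{tt}$ is a nonzero constant. The variable is
\[
\zeta=t^2+\epsilon\psi^2.
\]

\subsubsection{Distinct real eigenvalues}\label{cb}

In an eigenbasis $G=P\,dt^2+Q\,d\psi^2$ and $\Delta=PQ$. By (\ref{wr}), $(\ln|P/Q|)_\sigma$ is a constant. It is nonzero because the eigenvalues differ, and we scale $\sigma$ to make it $-2$. Since $\sigma_{t\psi}=0$, we can write $\sigma=\ln|u(t)/v(\psi)|$. The equation $\sigma_{tt}/\sigma_{\psi\psi}=P/Q\propto v^2/u^2$ then separates into
\[
uu''-u'^2=-c_1,\qquad vv''-v'^2=-c_2,
\]
with nonzero constants $c_1,c_2$. Differentiation shows that $u''/u=\kappa_1$ and $v''/v=\kappa_2$ are constant. Thus
\begin{equation}\label{uv}
u'^2=\kappa_1u^2+c_1,\qquad v'^2=\kappa_2v^2+c_2.
\end{equation}
Up to a constant factor and an affine change of the argument, $u$ is one of
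\begin{equation}\label{four}
t,\quad\sin t,\quad\sinh t,\quad\cosh t,\qquad\text{with}\quad(\kappa_1,c_1)=(0,1),\ (-1,1),\ (1,1),\ (1,-1),
\end{equation}
respectively, and likewise for $v$. They cannot both be linear, because the level curves are not straight. Allowing for $t\leftrightarrow\psi$, we obtain nine variables $\zeta=u(t)/v(\psi)$.

\subsubsection{Complex eigenvalues}\label{cc}

In a suitable coordinate $w=t+i\psi$ we have $G=P\,dw^2+\bar P\,d\bar w^2$ and $\Delta\propto P\bar P$. Now $(\ln P/\bar P)_\sigma$ is a nonzero imaginary constant, which we scale to $-4i$. Since $\sigma_{w\bar w}=0$, we can write $\sigma=\arg u(w)$ with $u$ holomorphic. The equation $\sigma_{ww}/\sigma_{\bar w\bar w}=P/\bar P\propto\bar u^2/u^2$ says that $uu''-u'^2$ is a constant multiple of its complex conjugate. It is therefore a constant, and it is nonzero because $f\neq0$.

As before, up to a factor and a complex affine change of $w$, either $u=w$ or $u=\sin w$. The first has straight level curves and is excluded. The second gives
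\[
\zeta=\tan\sigma=\cot t\,\tanh\psi.
\]

\subsubsection{Jordan block}\label{cd}

The only eigendirection is null for both $G_0$ and $\beta$, and we take it along $\partial_\psi$. Then $G=P\,dt^2+2Q\,dt\,d\psi$ and $\Delta=-Q^2$. By (\ref{wr}), $(P/Q)_\sigma$ is a constant, which is nonzero because $\beta$ is not proportional to $G_0$. After an affine change of $\sigma$ we have $P/Q=-2\sigma$. The relation $H\propto G$ becomes
\[
\sigma_{\psi\psi}=0,\qquad\sigma_{tt}=-2\sigma\sigma_{t\psi},\qquad\sigma_{t\psi}\neq0.
\]
Hence $\sigma=m(t)\psi+l(t)$, with $m''=-2mm'$ and $l''=-2m'l$. The first equation gives
\begin{equation}\label{m}
m'=\kappa-m^2\neq0,\qquad\kappa=\text{constant}.
\end{equation}
The second is solved by $m$ and by $tm-1$, whose Wronskian is $\kappa$.

If $\kappa\neq0$, it follows that $\sigma=m(t)(\psi+a_1+a_2t)-a_2$ with constants $a_1,a_2$. The variable is then equivalent to
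\[
\zeta=\psi\,m(t),\qquad m=\tanh t\ \text{ or }\ \coth t\quad(\kappa=1),\qquad m=\cot t\quad(\kappa=-1).
\]
If $\kappa=0$, we can take $m=1/t$, and then $l=a_1/t+a_2t^2$. For $a_2=0$ the level curves are straight. For $a_2\neq0$ the variable is equivalent to
\[
\zeta=t^2+\psi/t.
\]

\subsection{The complete list}

We have found $2+9+1+3+1=16$ non-null, nonlinear variables. They are collected in Table 1.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{ccccc}
\hline
$\zeta$&$\sigma$&$G$&$\rho$&$\epsilon$\\
\hline
$t^2+\epsilon\psi^2$&$\zeta/2$&$(\epsilon\,dt^2+d\psi^2)/\zeta$&$\frac12\ln|\zeta|$&$\pm1$\\
$\dfrac{u(t)}{v(\psi)}$&$\ln|\zeta|$&$\dfrac{c_1dt^2-c_2\zeta^2d\psi^2}{c_1\kappa_2-c_2\kappa_1\zeta^2}$&$\displaystyle\int\frac{d\zeta}{c_1\kappa_2-c_2\kappa_1\zeta^2}$&$-c_1c_2$\\
$\cot t\,\tanh\psi$&$\arctan\zeta$&$d\psi^2-dt^2+(\zeta^{-1}-\zeta)\,dt\,d\psi$&$\frac12\ln|\zeta|$&$-1$\\
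$\psi\,m(t)$&$\zeta$&$\kappa\,(dt^2-\zeta^{-1}dt\,d\psi)$&$\frac12\ln|\zeta|$&$-1$\\
$t^2+\psi/t$&$\zeta$&$\frac13(\zeta\,dt^2-dt\,d\psi)$&$\zeta/6$&$-1$\\
\hline
\end{tabular}
\caption{The sixteen non-null, nonlinear variables. The functions $u,v$ are taken from (\ref{four}) and are not both linear, and $m$ is $\tanh$, $\coth$ or $\cot$.}
\end{table}

Each entry does satisfy (\ref{G}). Indeed, the Hessians $\sigma_{ab}dz^adz^b$ of the five rows are
\begin{gather*}
\left[dt^2+\epsilon\,d\psi^2\right],\qquad-\frac{1}{u^2}\left[c_1dt^2-c_2\zeta^2d\psi^2\right],\qquad-\frac{1}{|\sin w|^2}\left[\operatorname{Im}\left(e^{-2i\sigma}dw^2\right)\right],\\
-2m'\left[\sigma\,dt^2-dt\,d\psi\right],\qquad\frac{2}{t^2}\left[\sigma\,dt^2-dt\,d\psi\right].
\end{gather*}
We evaluate the brackets on $Y$, using (\ref{uv}), (\ref{m}) and, in the third row, $dw(Y)=\overline{\cot w}$. The values are
\[
\epsilon\zeta,\qquad c_1\kappa_2-c_2\kappa_1\zeta^2,\qquad\sin2\sigma,\qquad\kappa\sigma,\qquad3.
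\]
Dividing each bracket by its value gives the $G$ in the table.

By the equivalence that led to (\ref{basic}), $Y$ is a Killing vector of $G$. A Killing vector of constant nonzero length in two dimensions is parallel, so $G(Y,\cdot)=dy$ for some function $y$. From (\ref{frame}) we then get
\begin{equation}\label{flat}
G=dy^2+\epsilon\,d\rho^2,\qquad d\rho=\pm\sqrt{|\Delta|}\,d\sigma.
\end{equation}
This defines the function $\rho$ in the table.

Section 3 constructs solutions for all the variables found, and the Appendix shows that no two are equivalent. We thus arrive at our first result.

\begin{theorem}\label{T1}
Up to equivalence, the non-trivial Ricci-flat metrics (\ref{metric}) have exactly eighteen similarity variables: $t$, $t/\psi$, and the sixteen of Table 1. For each $\lambda\neq0$ the list is the same, except that $t/\psi$ is absent.
\end{theorem}

Exactly five of the variables allow a timelike extra dimension, namely
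\[
t,\qquad t^2+\psi^2,\qquad\frac{\cosh t}{\psi},\qquad\frac{\cosh t}{\sin\psi},\qquad\frac{\cosh t}{\sinh\psi}.
\]
If $q$ is diagonal, as in \cite{PdL}, then so are $G_0$ and $\beta$, and cases \ref{cc} and \ref{cd} do not occur. Thirteen variables remain: $\omega_0t+k_0\psi$, $t/\psi$, and the eleven in the first two rows of Table 1.

\section{Integration of the field equations}

\subsection{Solutions with a null variable}

Let $Y$, and hence $\nabla U$, be null. Then $\epsilon=-1$, and $\zeta$ is $t$ or $t/\psi$. Differentiating $\nabla^aU\nabla_aU=0$ gives $\mu=0$ in (\ref{conc}). So $dU$ is parallel, $q$ is flat, and $q=dU\,dV$ for some function $V$.

The divergence in (\ref{E3}) now vanishes identically, \emph{whatever $h(\zeta)$ is}. Comparing ranks in (\ref{E3}) gives $\lambda=0$ and $\phi^i=0$. The forms $A^i$ are therefore closed, and can be removed by $x^i\to x^i+\chi^i(t,\psi)$. All of (\ref{E1})-(\ref{E3}) are then satisfied.

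It remains to find $V$. For $\zeta=t$, the vector $\partial_\psi$ preserves $q$ and $U$. So $V_\psi$ is a nonzero constant, which we absorb into $U$. For $\zeta=t/\psi$, the vector $Z=t\partial_t+\psi\partial_\psi$ satisfies $\mathcal L_Zq=2q$ and $ZU=0$. So $ZV=2V$ after adding a constant to $V$. The general solution is thus
\begin{equation}\label{null}
dS^2=dU\,dV-h_{ij}(\zeta)\,dx^idx^j,\qquad
V=\begin{cases}\psi+b(\zeta),&\zeta=t,\\ \psi^2\,b(\zeta),\quad b\neq0,&\zeta=t/\psi.\end{cases}
\end{equation}
Here $b$ is arbitrary, $h$ is arbitrary apart from $\theta\neq0$, and $U$ is given by (\ref{U}). In both cases the components of $dU\,dV$ depend on $\zeta$ only, as required.

\subsection{Solutions with a non-null linear variable}

If $\zeta=t$ is not null, the hypersurfaces of constant $t$ are non-degenerate. With $\mathbf y=(\psi,x^1,\dots,x^n)$ we can write
\begin{equation}\label{linear}
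dS^2=e\,dr^2+(d\mathbf y+\mathbf a\,dt)^T\,\gamma(r)\,(d\mathbf y+\mathbf a\,dt),\qquad e=\pm1,
\end{equation}
where $\gamma$ is a symmetric matrix of size $N=n+1$. The functions $r(t)$, with $r_t\neq0$, and $\mathbf a(t)$ can be removed by a change of coordinates, so they are arbitrary.

The integration is standard \cite{onevar}, and we include it for completeness. With $\Gamma=\sqrt{|\det\gamma|}$ and $K=\frac12\gamma^{-1}\gamma_r$, the field equations are
\[
(\Gamma K)_r=-e\lambda\Gamma\,\mathbf 1,\qquad\tr K_r+\tr K^2=-e\lambda.
\]
The trace-free part of the first says that $E=\Gamma K-(\Gamma_r/N)\mathbf 1$ is constant. Its trace and the second equation then read
\begin{equation}\label{Gamma}
\Gamma_{rr}=-eN\lambda\Gamma,\qquad\Gamma_r^2+eN\lambda\Gamma^2=\frac{N}{N-1}\tr E^2.
\end{equation}
Thus $\Gamma$ is a linear, trigonometric or hyperbolic function, and
\begin{equation}\label{gamma}
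\gamma=\Gamma^{2/N}\gamma_0\,\exp\left(2E\int\frac{dr}{\Gamma}\right).
\end{equation}
The constant matrices $\gamma_0$ and $\gamma_0E$ are symmetric, with $|\det\gamma_0|=1$ and $\tr E=0$.

\subsection{Solutions for the variables of Table 1}

We first show that the off-diagonal terms $A^i_a$ are constant. By (\ref{E2}), $\phi^i$ is a function of $\sigma$. Evaluating $dA^i=\phi^i\eta$ on the pair $X,Y$ gives
\[
(A^i_a)_\sigma\,Y^a=\pm\,\phi^i\sqrt{|\det q|}.
\]
The right side is constant on level curves. Differentiating along $Y$ and using (\ref{turn}), we get $(A^i_a)_\sigma X^a=0$. But $X=-JGY$ turns along the level curve, so $(A^i_a)_\sigma=0$. A linear change of coordinates therefore removes $A^i$.

By (\ref{flat}) the metric is now $\Omega\,(dy^2+\epsilon\,d\rho^2)-h_{ij}dx^idx^j$, with coefficients that depend on $\rho$ only. This has the form (\ref{linear}), with $y$ in place of $\psi$, $\mathbf a=0$, $e=\epsilon\operatorname{sign}\Omega$, and block-diagonal $\gamma$. Since $h$ is positive definite, a linear change of the $x^i$ makes both $\gamma_0$ and $E$ diagonal. Hence
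\begin{equation}\label{new}
dS^2=\Omega(r)\,G-\sum_{i=1}^nh_i(r)\,(dx^i)^2,\qquad\int\frac{dr}{\sqrt{|\Omega(r)|}}=\rho(\zeta),
\end{equation}
where $\operatorname{diag}(\Omega,-h_1,\dots,-h_n)$ is given by (\ref{Gamma}) and (\ref{gamma}), and $\Omega>0$ if $\epsilon=+1$. Conversely, (\ref{flat}) shows that (\ref{new}) solves the field equations for every row of the table. For $\lambda\neq0$ these solutions are all non-trivial, because constant $h$ forces $\lambda=0$.

For $\lambda=0$ the result is elementary. Constant $\Gamma$ gives $E=0$ and flat space. Otherwise, after shifting $r$,
\[
|\Omega|\propto|r|^{2p_0},\qquad h_i\propto|r|^{2p_i},\qquad p_0+\sum p_i=p_0^2+\sum p_i^2=1,
\]
and non-triviality means $p_0\neq1$. Put $\alpha_i=p_i/(1-p_0)$ and $\varrho=|\rho(\zeta)-\rho_0|\propto|r|^{1-p_0}$. Then
\begin{equation}\label{new0}
dS^2=C\,\varrho^{\,\alpha_1^2+\dots+\alpha_n^2-1}\,G-\sum_{i=1}^n\varrho^{\,2\alpha_i}(dx^i)^2,\qquad\sum_{i=1}^n\alpha_i=1.
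\end{equation}
The $\alpha_i$ are otherwise free, as are $\rho_0$ and $C\neq0$ (with $C>0$ if $\epsilon=+1$).

This exhausts the possibilities, and we have proved the following.

\begin{theorem}\label{T2}
Up to equivalence of the variable, linear changes of the $x^i$, and shifts $x^i\to x^i+\chi^i(t,\psi)$, every non-trivial Einstein metric (\ref{metric}) is locally given by (\ref{null}), by (\ref{linear})-(\ref{gamma}), or by (\ref{new}). Conversely, all these line elements are self-similar and solve the field equations, with $\lambda=0$ in (\ref{null}). In particular, every solution is locally a plane wave or a metric of Kasner type (\ref{gamma}), and the fields $dA^i$ vanish unless the variable is linear and non-null.
\end{theorem}

\section{Some properties of the solutions}

\subsection{Relation to the earlier solutions}

Take $\xi=t/\psi$ and $b=\xi$ in (\ref{null}). Then $V=t\psi$, and
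\begin{equation}\label{homo}
dS^2=U_\xi\left(dt^2-\xi^2d\psi^2\right)-h_{ij}(\xi)\,dx^idx^j.
\end{equation}
For $h=\operatorname{diag}(F^{2\alpha_1},F^{2\alpha_2},F^{2\alpha_3})$, with any exponents of nonzero sum, equation (\ref{U}) gives $U_\xi\propto F^{\,\sum\alpha_i^2/\sum\alpha_i-1}F_\xi$. This is the homothetic solution of \cite{PdL}. Its ``conformal'' solution is obtained in the same way from $\zeta=t-\psi$ and $V=t+\psi$.

We therefore confirm that $t/\psi$ requires a spacelike extra dimension. However, the general diagonal solution in $5D$ has three arbitrary functions instead of one. In \cite{PdL} the power-law form comes from cancelling the factor $\epsilon e^\omega+\xi^2e^\nu$ in the spatial field equations, and that factor vanishes on (\ref{homo}).

The other variables are lost in \cite{PdL} at the step where each coefficient in the reduced equations is separately required to be a function of $\zeta$. This is sufficient for self-similarity, but not necessary. Two simple diagonal vacuum examples from (\ref{new0}), with $\sum\alpha_i=1$ and $\delta=\sum\alpha_i^2-1$, are
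\begin{align}
dS^2&=\frac{(\ln\zeta)^{\delta}}{\zeta}\left(dt^2+\epsilon\,d\psi^2\right)-\sum_i(\ln\zeta)^{2\alpha_i}(dx^i)^2,&\zeta&=t^2+\epsilon\psi^2>1,\\
dS^2&=\zeta^{-\delta}\left(\zeta^{-2}dt^2-d\psi^2\right)-\sum_i\zeta^{-2\alpha_i}(dx^i)^2,&\zeta&=\frac{\sinh t}{\psi}>0.
\end{align}

In the coordinates $(\rho,y)$ the metric (\ref{new0}) is the Kasner metric, in the form found in \cite{PdL2,PdL3}. But a model in $5D$ also includes the hypersurfaces $\Sigma_\psi$ of constant $\psi$, which represent spacetime. \emph{If these are non-null, no change of $(t,\psi)$ that preserves the family $\Sigma_\psi$ brings (\ref{new}) to a self-similar form with a linear variable or with $t/\psi$.}

To see this, note that in any such coordinates the variable is a function of $W$. It is therefore non-null, which excludes $t/\psi$. If it were linear, the coordinate translations along its level curves would be isometries that permute the $\Sigma_\psi$. Their generator would be a Killing vector parallel to $Y$, hence a constant multiple of $Y$. Then $Y\psi=-\sigma_t$ would depend on $\psi$ alone, which contradicts $\sigma_{tt}=fG_{tt}\neq0$.

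\subsection{Curved spatial sections and scalar fields}

Only the trace-free part of (\ref{E1}) was needed to restrict the variable, so the list applies more widely. Consider
\[
dS^2=q_{ab}(\zeta)\,dz^adz^b-h_{ij}(\zeta,x)\,dx^idx^j,
\]
where $h(\zeta,\cdot)$ is any family of Riemannian metrics that is not constant on any interval of $\zeta$. This includes all Bianchi types, the Kantowski-Sachs models, and the open and closed FRW models. Assume that the $(t,\psi)$ components of the Ricci tensor have the form
\[
R_{ab}=\nu(\zeta)\,\zeta_a\zeta_b+(\text{scalar})\,q_{ab},\qquad\nu\geq0.
\]
This holds for a cosmological constant together with any number of minimally coupled scalar fields $\varphi(\zeta)$, with positive kinetic term and arbitrary potential.

For these metrics $R_{ab}=\mathcal Kq_{ab}-\theta\nabla_a\nabla_b\zeta-(\theta_\zeta+\tr k^2)\zeta_a\zeta_b$, where $k$ and $\theta$ now depend on $x$ as well. Fix a point $x$, and an interval of $\zeta$, where $k\neq0$. We recover the trace-free part of (\ref{E1}), with $\tr k^2$ replaced by $\tr k^2+\nu>0$. The rank argument shows that $\theta$ cannot vanish on a subinterval, and (\ref{basic}) follows as before. Consequently, \emph{the variable is again one of the eighteen of Theorem \ref{T1}.}

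\section{Interpretation in $4D$}

If the scale factors are powers of one function, the ratios of the directional Hubble rates are constant. Such a model cannot start out anisotropic and become isotropic. The free matrix $h$ in (\ref{null}) removes this limitation.

\subsection{Embedding an arbitrary Bianchi I universe}

Let
\begin{equation}\label{4D}
ds^2=d\tau^2-h_{ij}(\tau)\,dx^idx^j,\qquad\tau\in I,
\end{equation}
be any smooth Bianchi I metric on an interval $I$. Its expansion is $\Theta=\frac12\tr(h^{-1}\dot h)$, and
\[
{}^{(4)}R_{\tau\tau}=-\dot\Theta-\tfrac14\tr\left[(h^{-1}\dot h)^2\right].
\]
For any positive function $B(\tau)$, put $U=\int B\,d\tau$ and $V=\psi+\int d\tau/B$. Then
\begin{equation}\label{emb}
dS^2=dU\,dV-h_{ij}dx^idx^j=d\tau^2+B(\tau)\,d\tau\,d\psi-h_{ij}(\tau)\,dx^idx^j
\end{equation}
is a Lorentzian metric on $I\times\mathbb R^{n+1}$, and it induces (\ref{4D}) on every $\Sigma_\psi$. With $\zeta=U$ and $\lambda=0$, equations (\ref{E2}) and (\ref{E3}) hold identically. Equation (\ref{E1}) reduces to $\theta_U+\tr k^2=0$, where $\theta=\Theta/B$. In terms of $\tau$ this is
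\begin{equation}\label{B}
\Theta\,\frac{\dot B}{B}=-{}^{(4)}R_{\tau\tau}.
\end{equation}

Conversely, suppose that (\ref{4D}) is induced on a hypersurface $U=U(\tau)$, $V=V(\tau)$ of a Ricci-flat metric $dU\,dV-h_{ij}(U)dx^idx^j$. Then $\dot U\dot V=1$. So $B=|\dot U|$ never vanishes, and it satisfies (\ref{B}). We obtain a sharp criterion.

\begin{theorem}\label{T3}
The spacetime (\ref{4D}) is such a hypersurface of a Ricci-flat plane wave if and only if ${}^{(4)}R_{\tau\tau}$ is a smooth multiple of $\Theta$. In particular, every smooth Bianchi I spacetime with $\Theta\neq0$ embeds globally in the self-similar Ricci-flat space (\ref{emb}), with
\[
B=\exp\left(-\int\frac{{}^{(4)}R_{\tau\tau}}{\Theta}\,d\tau\right).
\]
\end{theorem}

No analyticity, equation of state or energy condition is required. This extends the embeddings of isotropic models in \cite{WLS,PdL0}, and of models with constant Hubble ratios in \cite{PdL,PdL2,PdL3}. To get a homothetic embedding with diagonal $q$, set $\xi=\int d\tau/B$. Wherever $\xi\neq0$, the metric (\ref{homo}) with $U_\xi=B^2$ induces (\ref{4D}) on $\psi=1$.

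\subsection{A dust universe that becomes isotropic}

The Heckmann-Sch\"ucking dust solution \cite{Exact} has scale factors $\tau^{p_i}(\tau+\tau_0)^{2/3-p_i}$, with $\tau_0>0$ and $\sum p_i=\sum p_i^2=1$. For it,
\[
\Theta=\frac{2\tau+\tau_0}{\tau(\tau+\tau_0)},\qquad{}^{(4)}R_{\tau\tau}=\frac{2}{3\tau(\tau+\tau_0)}.
\]
Hence $B=(2\tau+\tau_0)^{-1/3}$ and $\xi=\frac38(2\tau+\tau_0)^{4/3}$. We obtain the $5D$ vacuum solution
\begin{equation}
dS^2=\frac{dt^2-\xi^2d\psi^2}{\sqrt{8\xi/3}}-\sum_{i=1}^3\tau^{2p_i}(\tau+\tau_0)^{4/3-2p_i}(dx^i)^2,\qquad2\tau+\tau_0=\left(\frac{8\xi}{3}\right)^{3/4},\qquad\xi=\frac t\psi.
\end{equation}
It is diagonal and homothetic, so it meets all the hypotheses of \cite{PdL}. Its Hubble ratios change from $p_1:p_2:p_3$ near the big bang to $1:1:1$ at late times. It therefore belongs to none of the self-similar families of \cite{PdL,PdL2,PdL3}.

\section{Summary}

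We have classified the spatially flat self-similar Einstein metrics (\ref{metric}) without assuming that they are diagonal, or that the variable has any particular form. The field equations imply the Hessian condition (\ref{basic}). Its solutions have parallel level lines, concurrent level lines, or arise from the linear family of matrices (\ref{pencil}).

As a result, (I) the two previously known variables belong to a complete list of eighteen, which is the same in every dimension; (II) the general solution is given by (\ref{null}), (\ref{linear}) and (\ref{new}); (III) the list also covers block-diagonal models with arbitrary spatial geometry and scalar fields; and (IV) the null solutions embed every expanding Bianchi I universe.

The classification is local, and we have not studied how regions of different type can be joined. The new variables give new self-similar forms and spacetime slicings of known bulk geometries; Theorem \ref{T2} shows that the ansatz (\ref{metric}) allows no other local geometries. Variables that depend on several extra coordinates are not covered, because our derivation of (\ref{basic}) uses the fact that the $(t,\psi)$ surface is two-dimensional.

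\appendix
\section*{Appendix: Inequivalence of the eighteen variables}

The level curves of $t$ are parallel lines, and those of $t/\psi$ are concurrent lines. By (\ref{turn}), those of the variables in Table 1 are curved. So it is enough to distinguish these sixteen.

The level curves determine the direction of $Y$. By (\ref{turn}) they also determine the direction of $X$, as the only one along which $Y$ does not turn. Suppose that $\tilde G$ is a second matrix associated with the same level curves. Then $\tilde G(X,Y)=G(X,Y)=0$, so $Y$ is an eigenvector of $G^{-1}\tilde G$. This holds for infinitely many directions on each level curve, and hence $\tilde G\propto G$. If $\tilde\sigma=\Phi(\sigma)$ also has a Hessian proportional to $G$, then $\Phi''\sigma_a\sigma_b\propto G_{ab}$, which forces $\Phi''=0$.

Thus the level curves determine $G(\sigma)$ up to a factor, and $\sigma$ up to an affine change. In particular they determine $\epsilon$, as well as the Jordan type and the eigendirections of $G(\sigma_1)^{-1}G(\sigma_2)$ for $\sigma_1\neq\sigma_2$. By (\ref{pencil}) these are the type and eigendirections of $G_0^{-1}\beta$. This separates the four cases \ref{ca}-\ref{cd}, and also the two variables $t^2\pm\psi^2$.

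In case \ref{cb}, an equivalence must preserve or exchange the directions $\partial_t$ and $\partial_\psi$. It therefore preserves the unordered pair of functions $\sigma_{tt},\sigma_{\psi\psi}$, up to constant factors and affine changes of their arguments. In case \ref{cd}, it must preserve the direction $\partial_\psi$, and so it preserves the function $\sigma_{t\psi}=m'(t)$ in the same sense. In both cases the possible functions are, up to sign,
\[
\frac1{t^2},\qquad\frac1{\sin^2t},\qquad\frac1{\sinh^2t},\qquad\frac1{\cosh^2t}.
\]
No two of them are related in this way, even locally. Indeed, a local relation would extend analytically to the real line. But only the second function is periodic, only the fourth has no real pole, and the first and third decay at different rates. This completes the proof of Theorem \ref{T1}.

\end{document}
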